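\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short proof of asymptotic nonequivalence for small densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Density estimation and Gaussian white noise cease to be asymptotically equivalent once $\beta$-smooth densities are allowed to drop to the level $n^{-\beta/(\beta+1)}$. We give a short, elementary proof of this theorem of Ray and Schmidt-Hieber, in a non-asymptotic form. It rests on one observation: adding a narrow bump of mass $\lambda/n$ moves the law of the sample by at most $\lambda$ in total variation, but moves the Gaussian law by order $\sqrt{\lambda}$.
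\end{abstract}

\paragraph{AMS 2010 Subject Classification:}
Primary 62B15; secondary 62G07, 62G10.

\paragraph{Keywords:} Le Cam deficiency; density estimation; Gaussian white noise; small densities; two-point testing.

\section{Introduction}
\label{sec.intro}

Suppose that $n$ independent observations are drawn from an unknown density $f$ on $[0,1]$. Nussbaum \cite{nussbaum1996} proved that such a sample carries asymptotically the same information, in the sense of Le Cam, as the path $(Y_t)_{t\in[0,1]}$ given by
\begin{align}
	dY_t = 2\sqrt{f(t)}\,dt + n^{-1/2}\,dW_t, \qquad t\in[0,1],
	\label{eq.GWN}
\end{align}
with $W$ a standard Brownian motion. Risk bounds for bounded loss functions can then be passed from either model to the other. His theorem has two hypotheses: the densities lie in a H\"older ball of index $\beta>1/2$, and they share a positive lower bound. Brown and Zhang \cite{brown1998} showed that the conclusion fails for $\beta=1/2$.

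The second hypothesis was examined by Ray and Schmidt-Hieber \cite{RS2019}. They proved that, for every $\beta>0$, equivalence fails if the parameter space contains a density that somewhere drops to the level $n^{-\beta/(\beta+1)}$, along with a band of smooth densities around it. The pointwise estimation rate changes its form at the same level \cite{patschkowski2016,RS2016}. For $1/2<\beta\leq 1$, equivalence can still hold when the densities come within a power of $\log n$ of this level \cite{RS2018}, so the exponent is optimal in that range.

The only proof of the nonequivalence theorem that we know is the one in \cite{RS2019}. It compares two multiplicative perturbations of the given density, each built by composing a kernel with the distribution function of that density. Most of the work lies in showing that these perturbations are smooth enough. This requires the formulas of Leibniz and Fa\`a di Bruno, a H\"older estimate for each resulting term, and a lemma from \cite{RS2017} on the local size of flat functions.

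The purpose of this note is to remove that work. We compare the given density with a single alternative, obtained by adding a rescaled copy of a fixed bump. The bump is placed where the density passes from the critical level to twice that level. Since the perturbation is additive, its admissibility follows from the triangle inequality. We also take its mass to be a small multiple of $1/n$, so that crude bounds on the total variation distances suffice. The argument uses only calculus and basic properties of total variation and Brownian motion.

The overall strategy is due to \cite{RS2019}: reduce to two hypotheses, mix the density with a localized bump, and use that total variation is controlled by the $L^1$-distance in one model and by the Hellinger distance in the other. Additive bumps are the standard tool for minimax lower bounds \cite{tsybakov2009}. A mean-zero version appears as a heuristic in \cite{RS2019}, though not in the proof, and the scaling computation that we use to check flatness also occurs in an example in Section 2.1 of \cite{RS2017}. Our contribution is a choice and placement of the alternative for which these simple ingredients give the full theorem.

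\section{Main results}
\label{sec.main}

\subsection*{Basic notation and definitions}

Inequalities between functions are meant pointwise, and $\Phi$ is the standard normal distribution function. For probability measures $P,Q$, we put $\|P-Q\|_{\TV}=\sup_B (P(B)-Q(B))$, the supremum running over all events. Let $\Theta$ be a set of probability densities on $[0,1]$.

{\it Density estimation $\mE_n^D(\Theta)$:} This is the family $(P_f^n: f\in\Theta)$, where $P_f^n$ is the joint law of $n$ independent observations with density $f$.

{\it Gaussian white noise experiment $\mE_n^G(\Theta)$:} This is the family $(Q_f^n: f\in\Theta)$, where $Q_f^n$ is the law of the path \eqref{eq.GWN} on $\mC([0,1])$.

The Le Cam deficiency of the first experiment with respect to the second is
\begin{align*}
	\delta\big(\mE_n^D(\Theta),\mE_n^G(\Theta)\big) = \inf_M \sup_{f\in\Theta} \big\|MP_f^n-Q_f^n\big\|_{\TV},
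\end{align*}
where $M$ ranges over the Markov kernels from $[0,1]^n$ to $\mC([0,1])$. Asymptotic equivalence requires that this deficiency and the reverse one both tend to zero, see \cite{LeCam1986}.

\subsection*{Function spaces}

We work with the classes used in \cite{RS2019}. For $\beta>0$, let $k$ be the integer with $k<\beta\leq k+1$ and set
\begin{align*}
	|f|_{\mC^\beta}=\sup_{x\neq y}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^{\beta-k}},
	\qquad
	\|f\|_{\mC^\beta}=\|f\|_\infty+\|f^{(k)}\|_\infty+|f|_{\mC^\beta}.
\end{align*}
For $f\geq 0$, the flatness seminorm $|f|_{\mH^\beta}$ of \cite{RS2017} is the least $\kappa\geq 0$ such that
\begin{align}
	|f^{(j)}| \leq \kappa^{j/\beta} f^{1-j/\beta} \qquad \text{for all integers } 1\leq j<\beta,
	\label{eq.flat}
\end{align}
and is infinite if there is no such $\kappa$. In particular, it vanishes for $\beta\leq 1$. The class $\mH^\beta(R)$ consists of the $k$ times differentiable probability densities on $[0,1]$ with $\|f\|_{\mC^\beta}+|f|_{\mH^\beta}\leq R$.

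\subsection*{Asymptotic nonequivalence}

\begin{thm}
\label{thm.main}
For every $\beta>0$ there is a constant $c>1$, depending only on $\beta$, with the following property. Let $R>0$ and $n\geq 2(2R)^{1/\beta}$, and let $f_0\in\mH^\beta(R)$ satisfy
\begin{align*}
	\inf_{x\in[0,1]} f_0(x)\leq R^{1/(\beta+1)}n^{-\beta/(\beta+1)}.
\end{align*}
Then, for every set of densities $\Theta_n$ containing $\{f\in\mH^\beta(cR): c^{-1}f_0\leq f\leq cf_0\}$,
\begin{align*}
	\delta\big(\mE_n^D(\Theta_n),\mE_n^G(\Theta_n)\big)\geq 0.07.
\end{align*}
\end{thm}

Theorem 1 of \cite{RS2019} concerns a sequence $(f_{0,n})_n$ satisfying the same hypotheses with an extra factor $1/2$ in the bound on the infimum. It asserts the lower bound $0.007+o(1)$ for some $c$ independent of $R$. That statement follows by taking $f_0=f_{0,n}$ for each $n\geq 2(2R)^{1/\beta}$. Our value of $c$, given in \eqref{eq.c}, differs from the one in \cite{RS2019}, and we have not tried to make it small. As in that paper, the theorem applies to whole norm balls.

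\begin{cor}
\label{cor}
For every $\beta>0$ there are $R_0$ and $n_0$ such that, for all $R\geq R_0$ and $n\geq n_0$,
\begin{align*}
	\delta\big(\mE_n^D(\mH^\beta(R)),\mE_n^G(\mH^\beta(R))\big)\geq 0.07.
\end{align*}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the density $f_0(x)=(\beta+1)x^\beta$, as in \cite{RS2019}. It vanishes at zero, and its $j$-th derivative is a multiple of $x^{\beta-j}$, so $f_0\in\mH^\beta(R_1)$ for some $R_1=R_1(\beta)$. Apply Theorem \ref{thm.main} with radius $R_1$, and take $R_0=cR_1$ and $n_0=2(2R_1)^{1/\beta}$.
\end{proof}

\subsection*{Overview of the proof}

If two densities are easier to tell apart in the Gaussian model than from the sample, then no kernel can convert the sample into the Gaussian path. The next lemma is the form of this standard principle that we need; compare Lemma 1 of \cite{RS2019}.

\begin{lem}
\label{lem.two_point}
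For distinct continuous densities $f_0,f_1\in\Theta$,
\begin{align*}
	\delta\big(\mE_n^D(\Theta),\mE_n^G(\Theta)\big)
	\geq \Phi\big(\sqrt n\,\|\sqrt{f_1}-\sqrt{f_0}\|_2\big)-\frac12-\frac12\big\|P_{f_0}^n-P_{f_1}^n\big\|_{\TV}.
\end{align*}
\end{lem}

\begin{proof}
Write $r=\|\sqrt{f_1}-\sqrt{f_0}\|_2$. The statistic $r^{-1}\int_0^1(\sqrt{f_1}-\sqrt{f_0})\,dY$ is normal with variance $1/n$ under both $Q_{f_0}^n$ and $Q_{f_1}^n$, and its two means are $2r$ apart. The event that it exceeds their midpoint shows that $\|Q_{f_0}^n-Q_{f_1}^n\|_{\TV}\geq 2\Phi(\sqrt n\,r)-1$. A Markov kernel $M$ cannot increase total variation, so the triangle inequality gives
\begin{align*}
	2\Phi(\sqrt n\,r)-1\leq \big\|P_{f_0}^n-P_{f_1}^n\big\|_{\TV}+2\sup_{f\in\Theta}\big\|MP_f^n-Q_f^n\big\|_{\TV}.
\end{align*}
Now take the infimum over $M$.
\end{proof}

We obtain $f_1$ by moving mass $\lambda/n$ onto an interval to which $f_0$ gives far less mass. The sample is affected with probability at most $\lambda$. The Gaussian model sees square roots, and $\sqrt n\,\|\sqrt{f_1}-\sqrt{f_0}\|_2$ is about $\sqrt\lambda$. The bound in Lemma \ref{lem.two_point} is therefore roughly $\sqrt{\lambda/(2\pi)}-\lambda/2$, which is positive for small $\lambda$. To keep $f_1$ in the parameter space, we only need $f_0$ to be comparable to the height of the bump on its support.

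\section{Proofs}
\label{sec.proofs}

Let $R$, $n$ and $f_0$ be as in Theorem \ref{thm.main}. Define a length $h$ and a level $\tau$ by
\begin{align*}
	h=(Rn)^{-1/(\beta+1)}, \qquad \tau=Rh^\beta, \qquad \text{so that}\quad \tau h=1/n.
\end{align*}
The hypotheses on $f_0$ and $n$ say that $\min f_0\leq\tau\leq 1/2$. We first find room for the bump.

\begin{lem}
\label{lem.interval}
There is an interval $[u,v]\subset[0,1]$ of length at least $h/2$ on which $\tau\leq f_0\leq 2\tau$.
\end{lem}

\begin{proof}
Being a density, $f_0$ has $\max f_0\geq 1\geq 2\tau$. By continuity, the disjoint compact sets $\{f_0=\tau\}$ and $\{f_0=2\tau\}$ are nonempty. Let $u<v$ be a closest pair of points, one from each set. By the intermediate value theorem, $\tau\leq f_0\leq 2\tau$ on $[u,v]$.

If $\beta\leq 1$, then $\tau=|f_0(v)-f_0(u)|\leq R(v-u)^\beta$, so $v-u\geq h$. If $\beta>1$, then \eqref{eq.flat} gives $|f_0'|\leq R^{1/\beta}(2\tau)^{1-1/\beta}\leq 2\tau/h$ on $[u,v]$, so $v-u\geq h/2$.
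\end{proof}

{\it Construction of $f_1\in\Theta_n$:} Put $\lambda=0.16$ and $a=10^{-5}$. Fix once and for all a non-negative $K\in\mC^\infty(\R)$ with support in $[0,a]$ and $\int K=\lambda$. Let $A=A(\beta)$ be a common upper bound for $\|K\|_\infty,\ldots,\|K^{(k)}\|_\infty$ and the seminorm $|K|_{\mC^\beta}$, all taken over $\R$, and set
\begin{align}
	c=1+3A+(2+2A)^\beta.
	\label{eq.c}
\end{align}
With $u$ from Lemma \ref{lem.interval}, define
\begin{align*}
	b(x)=\tau K\Big(\frac{x-u}{h}\Big), \qquad f_1=\Big(1-\frac{\lambda}{n}\Big)f_0+b.
\end{align*}
The bump $b$ is supported in $I=[u,u+ah]\subset[u,v]$ and has mass $\lambda\tau h=\lambda/n$, so $f_1$ is a density. Since $c\geq\max(2,1+A)$, the following proposition shows that $f_1$, like $f_0$, belongs to $\Theta_n$.

\begin{prop}
\label{prop.admissible}
We have $f_0/2\leq f_1\leq(1+A)f_0$ and $f_1\in\mH^\beta(cR)$.
\end{prop}

\begin{proof}
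Because $f_0\geq\tau$ on $I$ and $b$ vanishes elsewhere, for $0\leq j<\beta$,
\begin{align}
	|b^{(j)}|\leq A\tau h^{-j}\,\mathbf{1}_I=AR^{j/\beta}\tau^{1-j/\beta}\,\mathbf{1}_I\leq AR^{j/\beta}f_0^{1-j/\beta}.
	\label{eq.bump}
\end{align}
The case $j=0$ reads $b\leq Af_0$. Together with $\lambda/n\leq 1/2$, this proves the first claim.

Since $f_0\leq R$, \eqref{eq.bump} gives $\|b^{(j)}\|_\infty\leq AR$, and by scaling $|b|_{\mC^\beta}\leq A\tau h^{-\beta}=AR$. Hence $\|f_1\|_{\mC^\beta}\leq(1+3A)R$. Finally, for $1\leq j<\beta$, we combine \eqref{eq.flat}, \eqref{eq.bump} and $f_0\leq 2f_1$ to get
\begin{align*}
	|f_1^{(j)}|\leq(1+A)R^{j/\beta}f_0^{1-j/\beta}\leq(2+2A)R^{j/\beta}f_1^{1-j/\beta}.
\end{align*}
Thus $|f_1|_{\mH^\beta}\leq(2+2A)^\beta R$, and the second claim follows from \eqref{eq.c}.
\end{proof}

{\it Upper bound for $\|P_{f_0}^n-P_{f_1}^n\|_{\TV}$:} As $f_1\geq(1-\lambda/n)f_0$, every event $B$ satisfies
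\begin{align*}
	P_{f_1}^n(B)\geq(1-\lambda/n)^nP_{f_0}^n(B)\geq P_{f_0}^n(B)-\lambda.
\end{align*}
Hence $\|P_{f_0}^n-P_{f_1}^n\|_{\TV}\leq\lambda=0.16$.

{\it Lower bound for $\|\sqrt{f_1}-\sqrt{f_0}\|_2$:} We have $\int_I f_1\geq\int_I b=\lambda/n$ and $\int_I f_0\leq 2\tau\cdot ah=2a/n$. By the triangle inequality in $L^2(I)$,
\begin{align*}
	\sqrt n\,\|\sqrt{f_1}-\sqrt{f_0}\|_2
	\geq\Big(n\int_I f_1\Big)^{1/2}-\Big(n\int_I f_0\Big)^{1/2}
	\geq\sqrt\lambda-\sqrt{2a}\geq 0.39.
\end{align*}

Integrating $e^{-x^2/2}\geq 1-x^2/2$ shows that $\Phi(0.39)-\tfrac12\geq(0.39-0.39^3/6)/\sqrt{2\pi}>0.15$. Lemma \ref{lem.two_point} now yields
\begin{align*}
	\delta\big(\mE_n^D(\Theta_n),\mE_n^G(\Theta_n)\big)\geq 0.15-0.08=0.07,
\end{align*}
and Theorem \ref{thm.main} is proved.\qed

\end{document}
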